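\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fz}{\mathfrak{z}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\coker}{coker}
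\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\GL}{GL}

\title[Rigid ideals on curves in four-space]{Rigid ideals on curves in
four-space via commuting matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the Huneke--Wiegand conjecture for ideals in one-dimensional
equicharacteristic Gorenstein local rings of embedding dimension at most
four. This includes complete intersections of codimension three. If the ring
is only Cohen--Macaulay, we show that a rigid ideal containing a
nonzerodivisor is principal or canonical, and in this form the bound four is
sharp. Both results come from a theorem on three commuting nilpotent
$n\times n$ matrices: if their common centralizer has dimension $n$, then the
matrices or their transposes have a cyclic vector.
\end{abstract}

\maketitle

\section{Introduction}

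Let $R$ be a one-dimensional Cohen--Macaulay local ring and let $I\subset R$
be an ideal containing a nonzerodivisor. One calls $I$ \emph{rigid} if
\[
\Ext^1_R(I,I)=0.
\]
When $R$ is Gorenstein, this holds exactly when $I\otimes_R\Hom_R(I,R)$ is
torsion-free \cite[Prop.~5.1]{HIW}.

Huneke and Wiegand \cite{HW} conjectured that over a one-dimensional
Gorenstein local domain, the tensor product of a non-free torsion-free module
with its dual always has torsion. For ideals, this says that rigid ideals are
principal. In 2026, Pham \cite{Pham} and Christensen, Gerko and Iyengar
\cite{CGI} exhibited ideals for which this is false. The problem is now to
find the rings for which it is true. We settle the case of curves in
four-dimensional space.

\begin{theorem}\label{thm:main}
Let $R$ be a one-dimensional Cohen--Macaulay local ring which contains a
field and has embedding dimension at most four. Let $I$ be an ideal
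containing a nonzerodivisor, and assume one of the following:
\begin{enumerate}
\item[(a)] $I$ is rigid;
\item[(b)] $R$ has a canonical module $\omega$, and
$I\otimes_R\Hom_R(I,\omega)$ is torsion-free.
\end{enumerate}
Then $I$ is principal or $I$ is a canonical module of $R$.
\end{theorem}

\begin{corollary}\label{cor:HW}
The Huneke--Wiegand conjecture holds for ideals in one-dimensional
equicharacteristic Gorenstein local domains of embedding dimension at most
four. In particular, it holds for ideals in such domains which are complete
intersections of codimension three.
\end{corollary}

The closest earlier result is the case of embedding dimension at most three,
proved in \cite{CGI}. Hypersurfaces were treated in \cite{HW}. In higher
embedding dimension there are results which restrict the multiplicity or the
ideal. Huneke, Iyengar and Wiegand \cite{HIW} handle multiplicity at most
$8$ and, for complete intersections, multiplicity at most $10$ and
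smoothable pairs $(R,I)$. Garc\'ia-S\'anchez and Leamer \cite{GL} handle
two-generated monomial ideals in complete intersection semigroup rings.

Version (b) was proposed by Goto, Takahashi, Taniguchi and Truong
\cite[Conj.~1.3]{GTTT}, who proved it in multiplicity at most $6$. They also
found that it fails for the ideal $(t^9,t^{10})$ of
$k[[t^9,t^{10},t^{11},t^{12},t^{15}]]$ \cite[\S7]{GTTT}. Hence ``four''
cannot be replaced by ``five'' in Theorem~\ref{thm:main}. We make no claim
about Gorenstein rings of embedding dimension five, or about modules of rank
greater than one.

We deduce Theorem~\ref{thm:main} from a statement about modules of finite
length. Call such a module \emph{cocyclic} if its socle is one-dimensional.

\begin{theorem}\label{thm:modules}
Let $k$ be a field and let $M\neq0$ be a $k[[x,y,z]]$-module of finite
length. If $\dim_k\End(M)\le\dim_kM$, then $M$ is cyclic or cocyclic.
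\end{theorem}

\begin{corollary}\label{cor:matrices}
If the common centralizer of three commuting $n\times n$ matrices over a
field has dimension $n$, then it is the algebra they generate.
\end{corollary}

For one matrix Corollary~\ref{cor:matrices} is classical, and for two it is
due to Neubauer and Saltman \cite{NS}. The variety of commuting pairs is
irreducible, but the variety of commuting triples is reducible for large $n$,
so $M$ need not deform to a reduced set of points. In four variables
Theorem~\ref{thm:modules} is false: the tensor product over $k$ of
$k[x,y]/(x,y)^2$ with the dual of $k[z,w]/(z,w)^2$ has dimension $9$, and so
does its endomorphism algebra.

Our proof plays two estimates for one codimension against each other. It has
the following steps.
\begin{itemize}
\item In Section~\ref{sec:arcs} we regard $z$ as a parameter. Every module of
finite length in three variables then arises from an arc on an irreducible
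normal variety $V$, which is built from the Hilbert scheme of points in the
plane.
\item In Section~\ref{sec:strata} we stratify $V$ by support and reduce the
dimensions of the strata to punctual data. The locus of modules which are
neither cyclic nor cocyclic turns out to have large codimension.
\item In Section~\ref{sec:intersection} we work on the open subset of $V$
where the endomorphism algebra is as small as possible. There the same locus
supports a short complex of free modules, so its codimension is small if it
is non-empty.
\item The two bounds are compatible only for certain modules with very few
relations. We exclude these by hand in Section~\ref{sec:few}.
\end{itemize}
Two self-contained lemmas are postponed to the appendix.

\section{Notation and conventions}

From Section~\ref{sec:arcs} on, $k$ is an algebraically closed field of any
characteristic. We put
\[
O=k[[x,y]],\qquad \fn=(x,y)\subset O,\qquad S=k[[x,y,z]].
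\]
For a module $M$ of finite length over a local ring, $\ell(M)$ is its length,
$\mu(M)$ its minimal number of generators, $\tau(M)$ the dimension of its
socle, and $M^\vee$ its Matlis dual. Thus $\tau(M)=\mu(M^\vee)$ and
\[
\End(M)^\vee\cong M\otimes M^\vee .
\]
We say that $M$ is \textbf{regular} if $\ell(\End M)=\ell(M)$. The symbol
$\Fitt$ denotes the zeroth Fitting ideal.

Let $M\ne0$ be an $S$-module of finite length, with Betti numbers
$b_0,\dots,b_3$. Then $b_0=\mu(M)$ and $b_3=\tau(M)$. We set
\[
\beta(M)=b_1-b_0-1=b_2-b_3-1 .
\]
We have $\beta(M^\vee)=\beta(M)$. Also $\beta(M)\ge1$, because the maximal
minors of a $b_0\times b_1$ matrix generate an ideal of height at most
$b_1-b_0+1$.

We use the New Intersection Theorem \cite[\S9.4]{BH} in the following form.
\emph{Let $F$ be a complex of finite free modules, concentrated in degrees
$0,\dots,N$, over a Noetherian ring containing a field. Then every minimal
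prime of the support of the homology of $F$ has height at most $N$.}

\section{Reduction to three commuting matrices}

In this section we derive Theorem~\ref{thm:main} from
Theorem~\ref{thm:modules}. We pass to $I/wI$ and its endomorphisms, as is
done in the proof of \cite[Thm.~1.4]{GTTT}.

Let $\fm$ be the maximal ideal of $R$ and $k$ its residue field. By prime
avoidance there is a nonzerodivisor $w\in\fm\setminus\fm^2$. By Cohen's
structure theorem, $R/wR$ is a quotient of $k[[x,y,z]]$. Put $n=\ell(R/wR)$
and $M=I/wI$.

If $N$ is a finitely generated torsion-free $R$-module, then $\ell(N/wN)$ is
the multiplicity of $N$ with respect to $w$. It therefore depends only on
the localizations of $N$ at the minimal primes. In particular $\ell(M)=n$.

In case (a) we have
\[
\End(M)=\Hom_R(I,I/wI)=\End_R(I)/w\End_R(I),
\]
which has length $n$.

In case (b), put $I^\dagger=\Hom_R(I,\omega)$. Then
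$I^\dagger/wI^\dagger\cong M^\vee$ by \cite[3.3.3, 3.3.5]{BH}. The
torsion-free module $I\otimes I^\dagger$ agrees with $\omega$ at the minimal
primes, so
\[
\ell(\End M)=\ell(M\otimes M^\vee)=\ell(\omega/w\omega)=n .
\]

In both cases $M$ is cyclic or cocyclic by Theorem~\ref{thm:modules}. If $M$
is cyclic, then $I$ is principal. If $M$ is cocyclic, then $I$ is a faithful
maximal Cohen--Macaulay module of type one, and hence a canonical module
\cite[3.3.13]{BH}. \qed

\begin{remark}
We only needed $R/wR$ to contain a field. So Theorem~\ref{thm:main} also
holds in mixed characteristic, provided that the residue characteristic is a
nonzerodivisor outside $\fm^2$.
\end{remark}

The numbers $\ell$, $\mu$, $\tau$ and $\dim\End$ do not change under field
extension. Hence it suffices to prove Theorem~\ref{thm:modules} and
Corollary~\ref{cor:matrices} for $k$ algebraically closed.

\section{Reduction to arcs of planar triples}\label{sec:arcs}

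\begin{definition}
A \textbf{planar triple} of length $m\ge1$ consists of an ideal
$J\subset k[x,y]$ of colength $m$, a module $L$ over $B=k[x,y]/J$ with
underlying vector space $k^m$, and a vector $u\in L$. We write
$\varphi:B\to L$ for the homomorphism with $\varphi(1)=u$. The triple is
\textbf{punctual} if $B$ is supported at the origin.
\end{definition}

Planar triples of length $m$ form a closed subset of
$\Hilb^m(\A^2)\times\End(k^m)^2\times k^m$. The open subset $U$ where
$\varphi$ is bijective is the frame bundle of the tautological bundle on
$\Hilb^m(\A^2)$. By Fogarty's theorem \cite{Fogarty}, $U$ is smooth and
irreducible of dimension $m^2+2m$. Let $V$ be the normalization of the
closure of $U$.

Over $V$, the map $\varphi$ is a $k[x,y]$-linear map between two vector
bundles of rank $m$, and $\det\varphi\neq0$. We regard its cokernel
\[
\cM_V=\coker\varphi
\]
either as a sheaf on $V$ with an action of $k[x,y]$, or as a sheaf on
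$V\times\A^2$ whose support is finite over $V$.

An \textbf{arc} is a $k$-morphism $\gamma:\operatorname{Spec}k[[z]]\to V$
which sends the generic point into $U$. Every closed point of $V$ is the
center of an arc. For any arc, $\gamma^*\cM_V$ is a $k[[z]][x,y]$-module of
finite length.

\begin{lemma}\label{lem:realize}
Every $S$-module $M\neq0$ of finite length is isomorphic to $\gamma^*\cM_V$
for some $m$ and some arc $\gamma$.
\end{lemma}

\begin{proof}
Choose $N$ such that $\fq=(x^N,y^N)$ kills $M$. Put $t=\tau(M)$ and
$B=O/\fq^t$. The injective hull of $k$ over $(O/\fq)[[z]]$ is
$(O/\fq)\otimes_k k((z))/k[[z]]$, and $M$ embeds in $t$ copies of it. Since
$(O/\fq)^t\cong\fq^{t-1}/\fq^t\subset B$, we obtain an embedding
\[
M\subset B((z))/B[[z]] .
\]
Let $\widetilde L\subset B((z))$ be the preimage of $M$. It is a
$B[[z]]$-module, free of rank $m=\ell(B)$ over $k[[z]]$, and
$\widetilde L/B[[z]]=M$. After a choice of basis, $(\fq^t,\widetilde L,1)$ is
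a family of planar triples over $k[[z]]$ whose generic point lies in $U$. It
lifts to the normalization $V$.
\end{proof}

To a punctual triple we attach the following numbers:
\begin{align*}
a&=\ell(\coker\varphi), & \mu&=\mu(\coker\varphi), & \tau&=\tau(\ker\varphi),\\
\nu&=\mu(L), & \sigma&=\tau(L), & \rho&=\tau(B),
\end{align*}
and the order $o$, which is the largest integer with $J\subset(x,y)^o$. Note
that $\rho\ge\tau$. If $u\in\fn L$ then $\nu=\mu$, and otherwise $\nu=\mu+1$.

On $U$, every element of $k[x,y]$ has the same characteristic polynomial on
$B$ as on $L$. This remains true on $V$. Therefore $B$ and $L$ have equal
lengths at each point of $\A^2$, and the triple at a closed point $p\in V$ is
a direct sum of translates of punctual triples. We call the summand supported
at $q\in\A^2$, translated to the origin, the \emph{triple at $(p,q)$}.

\begin{lemma}\label{lem:invariants}
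Let $\gamma$ be an arc with center $p$, and let $M\ne0$ be the summand of
$\gamma^*\cM_V$ supported at $q$, viewed as an $S$-module. The triple at
$(p,q)$ satisfies
\[
a=\ell(M/zM),\qquad \mu=\mu(M),\qquad \tau=\tau(M),\qquad \sigma\ge\beta(M).
\]
\end{lemma}

\begin{proof}
There is an exact sequence $0\to\widetilde B\to\widetilde L\to M\to0$ of
$S$-modules, in which $\widetilde B$ and $\widetilde L$ are free over
$k[[z]]$ and reduce to $B$ and $L$ modulo $z$. Thus $\coker\varphi=M/zM$ and
$\ker\varphi\cong(0:_Mz)$. This gives the three equalities.

The Betti numbers of $\widetilde B$ and $\widetilde L$ over $S$ are those of
$B$ and $L$ over $O$. For $B$ they are $1,\rho+1,\rho$, and the second Betti
number of $L$ is $\sigma$. The long exact sequence of $\Tor^S(-,k)$ begins
\[
0\to k^{\tau}\to k^\rho\to k^\sigma\to k^{b_2(M)}\to k^{\rho+1}.
\]
Hence $b_2(M)\le\sigma+\tau+1$.
\end{proof}

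\section{Stratifying according to support}\label{sec:strata}

The group $\GL_m\times\GL_2$ acts on punctual triples of length $m$ and
preserves the seven numbers above. For each $m$, fix a partition of the set
of punctual triples into finitely many irreducible, locally closed, invariant
subsets on which these numbers are constant. We call these subsets
\textbf{strata}. For a stratum $\Sigma$ we put
\[
c(\Sigma)=m^2+2m-\dim\Sigma .
\]

\begin{proposition}\label{prop:lower}
Let $\Sigma$ be a stratum. Put $r=\max(\mu,\tau)$ and $s=\min(\mu,\tau)$.
\begin{enumerate}
\item We have $c(\Sigma)\ge2$. If $c(\Sigma)\le3$, then $a\le c(\Sigma)-2$.
\item If $s\ge2$, $\sigma\ge2$ and $c(\Sigma)\le4r+s$, then $s=\sigma=2$ and
$c(\Sigma)\ge4r$.
\item If $r=s=\sigma=2$ and $c(\Sigma)\le10$, then $a\le3$.
\end{enumerate}
\end{proposition}

Before proving this, we record what it says about $V$.

\begin{corollary}\label{cor:global}
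\begin{enumerate}
\item Outside a closed subset of codimension at least two in $V$, the sheaf
$\cM_V$ is locally generated by one element over $\mathcal O_V$.
\item Let $W\subset V\times\A^2$ be an irreducible closed subset of the
support of $\cM_V$. The triple at a general point of $W$ lies in a stratum
$\Sigma$ with $c(\Sigma)\le\codim(W,V\times\A^2)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Consider the planar triples which are direct sums of translates of members of
strata $\Sigma_1,\dots,\Sigma_j$, of lengths $m_1,\dots,m_j$. Such a triple
is given by $j$ points of $\A^2$, a decomposition of $k^m$, and the punctual
data. These triples form a set of dimension at most
\[
2j+\Big(m^2-\sum m_i^2\Big)+\sum\dim\Sigma_i
=\dim V-\sum\big(c(\Sigma_i)-2\big).
\]
Each term of the last sum is non-negative by
Proposition~\ref{prop:lower}(1). Since $W$ is finite over $V$, and $V$ is
finite over the closure of $U$, this proves (2). If the sum is at most one,
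the same proposition gives $\ell(\coker\varphi)\le1$. This proves (1).
\end{proof}

\subsection{The basic inequality}

Let $\Sigma$ be a stratum. Let $\Xi$, $\Lambda$ and $\Sigma'$ be the sets of
ideals $J$, of modules $L$, and of pairs $(J,L)$ which occur in $\Sigma$.
They are irreducible and constructible. Put
\begin{align*}
c(\Xi)&=m-\dim\Xi, & \kappa&=\dim(\Xi\times\Lambda)-\dim\Sigma',\\
c(\Lambda)&=m^2-\dim\Lambda, & e&=m-(\dim\Sigma-\dim\Sigma').
\end{align*}
Then $\kappa\ge0$, $e\ge0$, and
\begin{equation}\label{eq:sum}
c(\Sigma)=c(\Xi)+c(\Lambda)+\kappa+e .
\end{equation}
If $\nu=\mu$, then $u$ lies in $\fn L$, so $e\ge\mu$.

Let $h=\ell(L/xL)$ for general $L\in\Lambda$. Lemma~\ref{lem:pairs} in the
appendix gives
\begin{equation}\label{eq:Lambda}
c(\Lambda)\ge h+\binom\nu2+\binom\sigma2,\qquad h\ge\max(\nu,\sigma).
\end{equation}
The module structures on $k^m$ which are isomorphic to $k[x,y]/J$ for some
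$J\in\Xi$ form an irreducible set of dimension $\dim\Xi+m^2-m$. Applying the
same lemma to this set, and using $\ell(B/xB)\ge o$, we get
\begin{equation}\label{eq:Xi}
c(\Xi)\ge\max(o,\rho)+\binom\rho2 .
\end{equation}
In each of the cases $\nu=\mu$ and $\nu=\mu+1$, these estimates add up to
\begin{equation}\label{eq:basic}
c(\Sigma)\ge\binom{\mu+1}2+\binom{\tau+1}2+\binom\sigma2+\max(\mu,\sigma).
\end{equation}

\subsection{Proof of Proposition~\ref{prop:lower}}

\emph{Part (1).} Both $c(\Xi)$ and $c(\Lambda)$ are at least $1$. Suppose
$c(\Sigma)\le3$. Then $c(\Lambda)\le2$, so $\nu=1$ by \eqref{eq:Lambda}, and
$L\cong B$. Hence $\dim\Sigma'\le\dim\Xi+m^2-m$, and
$c(\Sigma)\ge1+m+e$. If $e=0$, a general $u$ generates $L$, so $a=0$. If
$e>0$, then $m=1$ and $c(\Sigma)=3$, so $a\le1$.

\emph{Part (2).} For every integer $r$ we have $\binom{r+1}2\ge4r-6$. So
\eqref{eq:basic} gives
\[
c(\Sigma)-(4r+s)\ge\binom s2+\binom\sigma2+\max(s,\sigma)-6 .
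\]
The right side is positive if $\max(s,\sigma)\ge3$, and it is $-2$ if
$s=\sigma=2$.

\emph{Part (3).} Since $\rho\ge2$, we have $o\ge2$ and $c(\Xi)\ge o+1$. If
$\nu=2$, then $c(\Lambda)\ge4$ and $e\ge2$. If $\nu=3$, then
$c(\Lambda)\ge7$. It follows from \eqref{eq:sum} that $o\le3$ and
$\kappa\le1$.

\smallskip
\emph{Suppose $\kappa=1$.} Then $o=2$, $\nu=2$, $c(\Lambda)=4$ and $e=2$. By
the last statement of Lemma~\ref{lem:pairs}, a general $L\in\Lambda$ has the
form
\[
k[x]/(x^{\lambda_1})\oplus k[x]/(x^{\lambda_2}),\qquad\lambda_1\ge\lambda_2,
\]
where $y$ acts on the $i$th summand as $\alpha_ix$ plus higher terms, and
$(\alpha_1,\alpha_2)$ is a general point of $\A^2$.

Assume that $\lambda_2\ge3$. Each $J\in\Xi$ contains an element of order two.
If $JL=0$, its leading form $f$ satisfies
$f(1,\alpha_1)=f(1,\alpha_2)=0$. For fixed $J$, this leaves finitely many
choices of $(\alpha_1,\alpha_2)$, so $\kappa\ge2$, a contradiction. Thus
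$\lambda_2\le2$. Since $e=2$, the vector $u$ is general in $\fn L$. Therefore
$\ell(Bu)\ge\lambda_1-1$, and $a\le\lambda_2+1\le3$.

\smallskip
\emph{Suppose $\kappa=0$.} Then $JL=0$ for all $J\in\Xi$ and all
$L\in\Lambda$. The sum of the ideals $J\in\Xi$ is stable under $\GL_2$. It is
therefore homogeneous, and its non-zero part of degree $o$ contains a line
fixed by any given Borel subgroup. So it contains $x^o$ and $y^o$. In
particular $m\le oh$.

If $o=3$, then $c(\Xi)=c(\Lambda)=4$, so $h=2$ and $m\le6$. This forces
$J=(x,y)^3$ and $c(\Xi)=6$, a contradiction. Hence $o=2$, and $L$ is a module
over the self-injective algebra $B_0=k[x,y]/(x^2,y^2)$.

Assume that $xyL\ne0$ for general $L$. Then $L=B_0\oplus L'$. The module $L'$
has simple socle, so it is isomorphic to a non-zero ideal of $B_0$. Such
ideals depend on at most one parameter, whence
\[
c(\Lambda)\ge\dim\End(L)-1\ge4+2\ell(L').
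\]
Since $\ell(L')\ge\nu-1$, we get $c(\Lambda)+e\ge8$ both for $\nu=2$ and for
$\nu=3$. This contradicts \eqref{eq:sum}.

Thus $\fn^2L=0$, and $m\le\nu+\sigma=\nu+2$. If $\nu=2$, then $a>3$ would
require $m=4$ and $u=0$. This gives $e=4$, contradicting \eqref{eq:sum}. If
$\nu=3$, then $e=0$, and $\fn L\ne0$ because $\sigma<\nu$. A general $u$ then
has $\ell(Bu)\ge2$, so $a\le3$. \qed

\section{Applying the New Intersection Theorem}\label{sec:intersection}

\subsection{Perfect modules}

Let $D$ be a complete Noetherian normal local domain containing $k$, with
residue field $k$, and put $P=D[[x,y]]$. We call a $P$-module
\textbf{perfect} if, as a $D$-module, it is finitely generated, torsion, and
of projective dimension at most one. Equivalently, it is the cokernel of a
square matrix over $D$ with non-zero determinant. We write
\[
\cN^\vee=\Ext^1_D(\cN,D)=\Hom_D(\cN,\operatorname{Frac}(D)/D).
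\]
Perfect modules have the following properties.
\begin{enumerate}
\item[(P1)] If $\cN$ is perfect, so is $\cN^\vee$, and
$\cN^{\vee\vee}=\cN$. Indeed, $\cN^\vee$ is the cokernel of the transposed
matrix.
\item[(P2)] The kernel of a surjection of perfect modules is perfect.
\item[(P3)] An element of a perfect module is zero if it vanishes at all
height one primes of $D$. Indeed, $D$ has depth one at each associated prime
by the Auslander--Buchsbaum formula, and $D$ is normal.
\item[(P4)] A perfect module $\cN$ has projective dimension at most three
over $P$. Indeed, it is resolved by the Koszul complex of the two operators
$x\otimes1-1\otimes x$ and $y\otimes1-1\otimes y$ on $\cN\otimes_DP$.
\end{enumerate}

\begin{definition}
Let $M\ne0$ be an $S$-module of finite length. A \textbf{family through $M$}
consists of a ring $D$ as above, a perfect module $\cM$ with
$\Fitt_D(\cM)=(\delta)$, and a local $k$-algebra homomorphism
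$\gamma:D\to k[[z]]$, such that
\begin{itemize}
\item $\gamma(\delta)\ne0$ and $\gamma^*\cM\cong M$;
\item $\cM_\fp$ is a cyclic $D_\fp$-module for every prime $\fp\subset D$ of
height one.
\end{itemize}
\end{definition}

In this situation $\ell(M)$ is the order of $\gamma(\delta)$, and $\cM^\vee$
is a family through $M^\vee$.

Families arise from $V$ as follows. Let $\gamma$ be an arc with center $p$.
The completed local ring $D$ of $V$ at $p$ is a normal domain, and
$\cM_V\otimes D$ splits into summands indexed by points $q\in\A^2$. By
Corollary~\ref{cor:global}(1), the summand at $q$ is a family through the
summand of $\gamma^*\cM_V$ at $q$. Here $P$ is the completed local ring of
$V\times\A^2$ at $(p,q)$. By Lemma~\ref{lem:realize}, there is a family
through every $M$.

\begin{lemma}\label{lem:fitting}
Let $\cM$ be a family through $M$, and let $\cN$ be either
$\cM\otimes_P\cM^\vee$ or $\Sym^2_P\cM$. Then
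$\Fitt_D(\cN)\subset(\delta)$, so $\ell(\gamma^*\cN)\ge\ell(M)$. Equality
of lengths holds if and only if $\Fitt_D(\cN)=(\delta)$, and in that case
$\cN$ is perfect.
\end{lemma}

\begin{proof}
Let $\fp\subset D$ have height one. Then $\cM_\fp\cong D_\fp/(\delta)$, and
$P$ acts on it through $D_\fp$. Hence $\cN_\fp\cong D_\fp/(\delta)$. Since
$D$ is normal, the inclusion follows. The length of $\gamma^*\cN$ is the
order of $\gamma(\Fitt_D(\cN))$, which gives the inequality and the criterion
for equality.

The last step is Lipman's argument \cite{Lipman}. If
$\Fitt_D(\cN)=(\delta)$, then one maximal minor of a presentation matrix of
$\cN$ divides all the others. By Cramer's rule, the columns of that minor
generate all the relations.
\end{proof}

In particular, every $S$-module $M$ of finite length satisfies
\begin{equation}\label{eq:ineq}
\ell(\End M)\ge\ell(M),\qquad\ell(\Sym^2M)\ge\ell(M).
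\end{equation}

\subsection{The upper bound}

For a family $\cM$, let $Z(\cM)\subset\operatorname{Spec}P$ be the closed set
of primes $\fq$ such that neither $\cM_\fq$ nor $(\cM^\vee)_\fq$ can be
generated by one element over $P_\fq$.

\begin{proposition}\label{prop:upper}
Let $\cM$ be a family through a regular module $M$. Put
$r=\max(\mu(M),\tau(M))$ and $s=\min(\mu(M),\tau(M))$, and assume $s\ge2$.
\begin{enumerate}
\item $Z(\cM)$ contains a prime of height at most $4r+s$.
\item If $\beta(M)=2$, $s=2$ and $r\ge3$, then $Z(\cM)$ contains a prime of
height at most $4r-1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Replacing $\cM$ by $\cM^\vee$ if necessary, we may assume $\mu(M)=r$. Choose
minimal generators $u_1,\dots,u_r$ of $\cM$ and $v_1,\dots,v_s$ of
$\cM^\vee$ over $P$. By Lemma~\ref{lem:fitting} and (P1), the modules
\[
\cW=\cM\otimes_P\cM^\vee,\qquad \cE=\End_P(\cM)=\cW^\vee
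\]
are perfect.

\smallskip
\emph{Part (1).} Let $u$ be one of the $u_i$ and $v$ one of the $v_j$.
Consider the square
\[
\begin{array}{ccc}
\cE & \xrightarrow{\ f\mapsto f(u)\ } & \cM\\[2pt]
\big\downarrow & & \big\downarrow\\[2pt]
\cM^\vee & \xrightarrow{\ n\mapsto u\otimes n\ } & \cW ,
\end{array}
\]
whose vertical maps are $f\mapsto f^\vee(v)$ and $n\mapsto n\otimes v$. At a
height one prime of $D$, every $f\in\cE$ is a scalar. So the square commutes
by (P3). Let $C(u)$ be the bottom row and $C(u;v)$ the total complex, each
with $\cW$ in degree zero. By (P4), they are quasi-isomorphic to complexes of
finite free $P$-modules of lengths $4$ and $5$.

At a prime of $P$ where $u$ generates $\cM$, both horizontal maps are
bijective. (For the bottom map, note that $\ann\cM$ kills $\cM^\vee$.) So
both complexes are exact there. At a prime where $v$ generates $\cM^\vee$,
both vertical maps are bijective, so $C(u;v)$ is exact there. On the other
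hand, the modules $H_0(C(u))$ and $H_0(C(u;v))$ need $(r-1)s$ and
$(r-1)(s-1)$ generators, so they are not zero.

Form the derived tensor product over $P$
\[
C(u_1;v_1)\otimes\dots\otimes C(u_s;v_s)\otimes
C(u_{s+1})\otimes\dots\otimes C(u_r).
\]
It is represented by a free complex of length $5s+4(r-s)=4r+s$, and its $H_0$
is not zero. At a prime outside $Z(\cM)$, some $u_i$ generates $\cM$ or some
$v_j$ generates $\cM^\vee$. One factor is then exact, and so is the product.
The New Intersection Theorem gives (1).

\smallskip
\emph{Part (2).} By Lemma~\ref{lem:sym} in the appendix,
$\ell(\Sym^2M)=\ell(M)$. Hence $\Sym^2\cM$ is perfect by
Lemma~\ref{lem:fitting}. We claim that there is an exact sequence
\begin{equation}\label{eq:symseq}
\cE^{\binom r2}\xrightarrow{\ \theta\ }\cM^r\longrightarrow\Sym^2\cM
\longrightarrow0 .
\end{equation}
The second map is $(n_i)\mapsto\sum u_in_i$. On the summand indexed by
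$i<j$, the map $\theta$ sends $f$ to the vector with $f(u_j)$ in position $i$
and $-f(u_i)$ in position $j$. The composite is zero by (P3). The kernel of
the second map is already generated by the vectors with $f=1$, which proves
the claim.

Dualizing \eqref{eq:symseq} shows that
\[
\cK'=\{(n_i)\in(\cM^\vee)^r:\ u_i\otimes n_j=u_j\otimes n_i
\text{ for all }i,j\}
\]
is isomorphic to $(\Sym^2\cM)^\vee$, and is therefore perfect. Let
$C(u_1,u_2)$ be the complex
\[
\cK'\longrightarrow(\cM^\vee)^2\longrightarrow\cW
\]
with maps $(n_i)\mapsto(n_2,-n_1)$ and
$(n,n')\mapsto u_1\otimes n+u_2\otimes n'$. It is represented by a free
complex of length $5$, and its $H_0$ is not zero because $r\ge3$.

Localize at a prime where $u_1$ generates $\cM$, and write $u_j=p_ju_1$. Then
$\cW\cong\cM^\vee$, and $\cK'$ is defined by the equations $n_j=p_jn_1$. So
the complex is split exact there. The same holds where $u_2$ generates.

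If $r\ge4$, we repeat the argument of Part (1) with
\[
C(u_1,u_2)\otimes C(u_3;v_1)\otimes C(u_4;v_2)\otimes
C(u_5)\otimes\dots\otimes C(u_r),
\]
which has length $15+4(r-4)=4r-1$.

Finally let $r=3$. After reordering the summands and changing one sign, the
kernel of $\theta$ becomes
\[
\cK=\{(f_i)\in\cE^3:\ f_i(u_j)=f_j(u_i)\text{ for all }i,j\}.
\]
This module is perfect, by (P2) applied twice to \eqref{eq:symseq}. Consider
the complex
\[
\cK\longrightarrow\cE^2\longrightarrow\cM
\]
with maps $(f_i)\mapsto(f_2,-f_1)$ and $(f,f')\mapsto f(u_1)+f'(u_2)$. As
before, it is exact wherever $u_1$ or $u_2$ generates $\cM$.

The vertical maps of the square in Part (1), taken with $v=v_1$, send this
complex to $C(u_1,u_2)$. They give an isomorphism wherever $v_1$ generates
$\cM^\vee$. The mapping cone is represented by a free complex of length $6$,
and its $H_0$ needs $(r-2)(s-1)=1$ generator. Its derived tensor product with
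$C(u_3;v_2)$ has length $11=4r-1$, is not exact, and is exact outside
$Z(\cM)$. The New Intersection Theorem completes the proof.
\end{proof}

\section{The case of few relations}\label{sec:few}

Two kinds of modules are not excluded by Propositions~\ref{prop:lower}
and~\ref{prop:upper}. We treat them directly and then finish the proof.

\begin{lemma}\label{lem:beta1}
If $\beta(M)=1$ and $\mu(M)\ge2$, then $M$ is not regular.
\end{lemma}

\begin{proof}
The module $M$ is resolved by the Buchsbaum--Rim complex of its presentation
matrix \cite[\S A2.6]{Eisenbud}. The last map of this complex is the
transpose of the first, so $M^\vee\cong\Ext^3_S(M,S)\cong M$. Counting
generators shows that the surjection $M\otimes M\to\Sym^2M$ is not injective.
By \eqref{eq:ineq},
\[
\ell(\End M)=\ell(M\otimes M)>\ell(\Sym^2M)\ge\ell(M).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:beta2}
If $\mu(M)=\tau(M)=\beta(M)=2$ and $\ell(M/zM)\le3$, then $M$ is not regular.
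\end{lemma}

\begin{proof}
Put $A=S/\ann M$ and let $u_1,u_2$ generate $M$. There is an exact sequence
\[
0\to A\to M^2\to\Sym^2M\to0,
\]
in which $1\in A$ maps to $(u_2,-u_1)$. By Lemma~\ref{lem:sym} we get
$\ell(A)=\ell(M)$.

Suppose $M$ is regular. Then $A=\End M$, so $M\otimes M^\vee\cong A^\vee$.
Put $H_1=M/zM$ and $H_2=M^\vee/zM^\vee$. The Fitting ideals of $M$ and
$M^\vee$ both lie in $\ann M$. Therefore
\begin{equation}\label{eq:small}
\ell(H_1\otimes_OH_2)=\ell(A/zA)\le
\ell\big(O/(\Fitt H_1+\Fitt H_2)\big).
\end{equation}
The left side is at least $4$.

Each $H_i$ has two generators and length at most $3$. So it is one of
\[
k^2,\qquad (O/\fn^2)^\vee,\qquad k\oplus O/(l,\fn^2),
\]
where $l$ is a non-zero linear form. The Fitting ideals of these modules are
$\fn^2$, $\fn^2$ and $l\fn+\fn^3$. Hence the right side of \eqref{eq:small}
is $3$, unless both $H_i$ are of the third kind with proportional forms $l$.
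In that case the right side is $4$ and the left side is $5$. Either way we
have a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:modules}}

Suppose $M_0$ satisfies the hypothesis and is neither cyclic nor cocyclic. By
\eqref{eq:ineq}, $M_0$ is regular. By Lemma~\ref{lem:realize}, we may write
$M_0=\gamma_0^*\cM_V$.

Put $\cM_V^\vee=\mathcal{E}xt^1_{\mathcal O_V}(\cM_V,\mathcal O_V)$. As in
Lemma~\ref{lem:fitting},
\[
\Fitt_{\mathcal O_V}\big(\cM_V\otimes_{\mathcal O_V[x,y]}\cM_V^\vee\big)
\subset(\det\varphi).
\]
Let $V^\circ\subset V$ be the open set where equality holds. An arc $\gamma$
has its center in $V^\circ$ if and only if $\gamma^*\cM_V$ has the same
length as its endomorphism algebra. By \eqref{eq:ineq}, this means that every
local summand of $\gamma^*\cM_V$ is regular.

Let $Z\subset V^\circ\times\A^2$ be the closed set where both $\cM_V$ and
$\cM_V^\vee$ need at least two generators. The center of $\gamma_0$, together
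with the origin of $\A^2$, is a point of $Z$. So $Z$ has an irreducible
component $W$. Choose a general closed point $(p,q)$ of $W$, lying on no
other component, and choose an arc $\gamma$ with center $p$.

Let $M$ be the summand of $\gamma^*\cM_V$ at $q$, let $\cM$ be the
corresponding family through $M$, and let $\Sigma$ be the stratum of the
triple at $(p,q)$. The module $M$ is regular, and $\mu(M),\tau(M)\ge2$. By
Lemma~\ref{lem:invariants}, the numbers $r$ and $s$ of
Propositions~\ref{prop:lower} and~\ref{prop:upper} agree. By
Lemmas~\ref{lem:invariants} and~\ref{lem:beta1},
\[
\sigma\ge\beta(M)\ge2 .
\]
The set $Z(\cM)$ is the preimage of $W$ under completion, so its minimal
primes have height $\codim W$. Corollary~\ref{cor:global}(2) and
Proposition~\ref{prop:upper}(1) now give
\[
c(\Sigma)\le\codim W\le4r+s .
\]
By Proposition~\ref{prop:lower}(2), we have $s=\sigma=\beta(M)=2$ and
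$c(\Sigma)\ge4r$.

If $r\ge3$, then $\codim W\le4r-1$ by Proposition~\ref{prop:upper}(2), which
is a contradiction. If $r=2$, then $c(\Sigma)\le10$, so $\ell(M/zM)=a\le3$ by
Proposition~\ref{prop:lower}(3). This contradicts Lemma~\ref{lem:beta2}. \qed

\subsection{Proof of Corollary~\ref{cor:matrices}}

The matrices make $k^n$ a $k[x,y,z]$-module. By \eqref{eq:ineq}, each of its
local summands $M$ is regular. By Theorem~\ref{thm:modules}, $M$ is cyclic or
cocyclic, so $k[x,y,z]\to\End M$ is surjective. The Chinese remainder theorem
finishes the proof. \qed

\appendix

\section{Two auxiliary lemmas}

\subsection{Commuting nilpotent pairs}

A commuting pair $(X,Y)$ of nilpotent $m\times m$ matrices defines an
$O$-module $L$. We count such pairs by fixing the Jordan type of $X$, as in
\cite{Baranovsky}.

We also need Lusztig's inequality \cite[Prop.~1.2(a)]{Lusztig}, which we
transport to nilpotent matrices by adding the identity. Let
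$\mathfrak l\oplus\mathfrak u$ be a Levi decomposition of a parabolic
subalgebra of $\mathfrak{gl}_h$. Let $\eta\in\mathfrak l$ be nilpotent, with
centralizer of dimension $d_\eta$ in $\mathfrak l$. Let $\mathbb O$ be a
nilpotent orbit in $\mathfrak{gl}_h$ of codimension $d_{\mathbb O}$. The
inequality says that
\begin{equation}\label{eq:lusztig}
\codim\big(\mathbb O\cap(\eta+\mathfrak u),\ \eta+\mathfrak u\big)\ge
\tfrac12(d_{\mathbb O}-d_\eta).
\end{equation}

\begin{lemma}\label{lem:pairs}
Let $\Lambda$ be an irreducible constructible set of commuting nilpotent
pairs. Suppose its general member $L$ has $\mu(L)=\nu$, $\tau(L)=\sigma$ and
$\ell(L/xL)=h$. Then $h\ge\max(\nu,\sigma)$ and
\[
m^2-\dim\Lambda\ge h+\binom\nu2+\binom\sigma2 .
\]
If $\nu=\sigma=2$ and $\dim\Lambda=m^2-4$, then a general $L\in\Lambda$ is a
direct sum of two cyclic $k[x]$-modules, on which $y$ acts as $\alpha_1x$ and
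$\alpha_2x$ up to higher terms, with $(\alpha_1,\alpha_2)\in\A^2$ general.
\end{lemma}

\begin{proof}
We may assume that $X$ has constant Jordan type $(\lambda_1,\dots,\lambda_h)$
and that $\nu$ and $\sigma$ are constant on $\Lambda$. Fix $X$ and let $\fz$
be its centralizer. The orbit of $X$ has dimension $m^2-\dim\fz$. It
therefore suffices to bound the codimension in $\fz$ of the set of admissible
$Y$.

An element $Y\in\fz$ induces operators $Y^+$ on $\coker X$ and $Y^-$ on
$\ker X$. Both spaces have dimension $h$. For admissible $Y$, these operators
are nilpotent of coranks $\nu$ and $\sigma$. In particular
$h\ge\max(\nu,\sigma)$.

The $k[x]$-module $\Hom\big(k[x]/(x^{\lambda_j}),k[x]/(x^{\lambda_i})\big)$
is cyclic. Its generator is surjective exactly when $\lambda_j\ge\lambda_i$,
and injective exactly when $\lambda_j\le\lambda_i$. It follows that the
linear map $Y\mapsto(Y^+,Y^-)$ has kernel $X\fz$ and image
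\[
\{(\eta+n^+,\eta+n^-):\ \eta\in\mathfrak l,\ n^\pm\in\mathfrak u^\pm\},
\]
where $\mathfrak l\oplus\mathfrak u^\pm$ are opposite parabolic subalgebras
of $\mathfrak{gl}_h$.

Fix the nilpotent orbits $\mathbb O^\pm$ of $Y^\pm$, and the orbit of $\eta$
under the Levi subgroup. There are finitely many choices. By
\eqref{eq:lusztig}, each choice defines a subset of $\fz$ of codimension at
least
\[
d_\eta+\tfrac12(d_{\mathbb O^+}-d_\eta)+\tfrac12(d_{\mathbb O^-}-d_\eta)
=\tfrac12(d_{\mathbb O^+}+d_{\mathbb O^-}).
\]
Now $d_{\mathbb O^+}$ is the sum of the squares of the parts of a partition
of $h$ whose largest part is $\nu$. So $d_{\mathbb O^+}\ge\nu^2+h-\nu$.
Likewise $d_{\mathbb O^-}\ge\sigma^2+h-\sigma$, and the inequality follows.

Under the hypotheses of the last statement, $h=2$ and $Y^+=Y^-=0$. Hence
$Y=XA$ for some $A\in\fz$. The pairs $(X,XA)$, with $X$ of the given Jordan
type, form an irreducible set of dimension $m^2-4$, so $\Lambda$ is dense in
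it. A general $A\in\fz$ has two distinct eigenvalues $\alpha_1,\alpha_2$, and
these are general. Its generalized eigenspaces give the required
decomposition.
\end{proof}

\subsection{Lengths of symmetric squares}

\begin{lemma}\label{lem:sym}
Let $M$ be an $S$-module of finite length with $\beta(M)=2$. Then
$\ell(\Sym^2M)=\ell(M)$.
\end{lemma}

\begin{proof}
Let $\psi$ be a minimal presentation matrix of $M$. It has size
$g\times(g+3)$. We use the Eagon--Northcott type complexes $\mathcal C^1$ and
$\mathcal C^2$ of $\psi$ \cite[\S A2.6]{Eisenbud}. They are free complexes of
length $4$, dual to one another, with
\[
H_0(\mathcal C^1)=M,\qquad H_0(\mathcal C^2)=\Sym^2M .
\]
They are exact wherever $\psi$ is surjective, so their homology has finite
length. Local duality gives
\[
H_i(\mathcal C^1)^\vee\cong H^{i+3}\big(\Hom_S(\mathcal C^1,S)\big)
\cong H_{1-i}(\mathcal C^2).
\]
Hence the Euler characteristic of $\mathcal C^1$ is
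$\ell(M)-\ell(\Sym^2M)$.

Let $T=S[[t_{ij}]]$, where $(t_{ij})$ is a generic $g\times(g+3)$ matrix. The
complex $\mathcal C^1$ of the generic matrix resolves a $T$-module $N$ of
codimension $4$. View $S$ as the quotient $T/(t_{ij}-\psi_{ij})$. The Euler
characteristic above then equals $\sum_i(-1)^i\ell(\Tor_i^T(N,S))$. The ring
$T$ is regular and contains a field, and $\dim N+\dim S<\dim T$. So this sum
is zero by Serre's vanishing theorem \cite[Ch.~V]{Serre}.
\end{proof}

\end{document}
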